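\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{decorations.pathmorphing}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pl}[1]{\mathcal{P}_{#1}}
\newcommand{\minit}{m_{\mathsf{init}}}
\newcommand{\upd}{\alpha_{\mathsf{upd}}}
\newcommand{\nxt}{\alpha_{\mathsf{nxt}}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rk}{\mathsf{rk}}
\tikzset{word/.style={->,decorate,decoration={snake,amplitude=.4mm,segment length=3mm,post length=1.5mm}}}

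\title{A Short Proof that Finite-Memory Determinacy\\ on Infinite Graphs Characterizes Omega-Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider zero-sum games on infinite graphs whose edges carry colors from an arbitrary set.
Bouyer, Randour, and Vandenhove proved that an objective is $\omega$-regular exactly when a finite memory that reads only colors lets both players play optimally in all such games.
The bulk of their proof turns a memory structure into a parity automaton, by building and analyzing a preorder on its cycles.
We give a much shorter construction that never compares two cycles.
We delete the transitions that lie on no losing cycle, then those that lie on no remaining winning cycle, and so on.
After finitely many rounds nothing is left, and the round in which a transition disappears gives its priority.
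This proves the theorem at full strength, with the same automaton structure and the same one-to-two-player lift.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Games on graphs and strategy complexity.}
Two players, $\Pl1$ and $\Pl2$, move a token forever along the colored edges of a graph.
The first one wins if the resulting word of colors belongs to a given language $W$, the \emph{winning condition}.
A basic question about $W$ is how much the players have to remember in order to win whenever they can.
Their memory is \emph{chromatic} if it is a deterministic automaton that reads the colors of the play.
We say that $W$ is \emph{chromatic-finite-memory determined} if it is determined and one such finite automaton serves both players on all graphs, finite or infinite.

\paragraph{$\omega$-regular languages.}
Every $\omega$-regular language has this property, because parity games can be won without memory~\cite{EJ91,Mos91,Zie98}.
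Bouyer, Randour, and Vandenhove~\cite{BRV23} established the converse, extending a theorem of Colcombet and Niwi\'nski~\cite{CN06} on prefix-independent conditions and memoryless strategies.
Their proof has two steps.
The first extracts from one-player games a property of prefixes and a property of cycles.
The second shows that a finite automaton with these two properties can be labeled with priorities so as to recognize $W$.

Nearly all the work lies in the second step~\cite[Section~5]{BRV23}, which goes through sixteen lemmas and corollaries.
It shows that subcycles can be repeated and permuted, and defines when one cycle dominates another, even if they are disjoint.
It then proves that domination is well defined and yields a preorder of finite height and width.
Finally, it transfers priorities from cycles to transitions.

\paragraph{Contributions.}
We replace this second step with a direct definition of the priorities.
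Let $T_0$ be the set of all transitions, $T_1$ the union of the losing cycles in $T_0$, $T_2$ the union of the winning cycles in $T_1$, and so forth.
If some $T_n$ is empty, it is almost immediate that this chain describes a parity condition for $W$.
So the only issue is termination, and we settle it with three lemmas of a few lines each.

We lose nothing in generality: the set of colors is arbitrary, and the priorities are placed on the same automaton as in~\cite{BRV23}.
The proof is self-contained, except that the classical implication (from $\omega$-regularity to determinacy) uses the memoryless determinacy of parity games, as it does in~\cite{BRV23}.

\paragraph{Related works.}
Theorems~\ref{thm:main} and~\ref{thm:char}, and the two concepts they rest on, are from~\cite{BRV23}.
Our treatment of the first step follows that paper too, with two of its lemmas merged into one.
In the second step, we reuse two known devices.
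Bracketing an infinite product in two ways (Lemma~\ref{lem:alt}) goes back to~\cite{CN06}.
The nested cycle of Lemma~\ref{lem:completion} appears, for another purpose, at the end of~\cite[Section~5]{BRV23}.

Peeling off accepting and rejecting cycles in turn is a familiar idea for $\omega$-automata.
It underlies Zielonka trees~\cite{Zie98}, the relabeling procedures of Carton and Maceiras~\cite{CM99} and of Ehlers and Schewe~\cite{ES22}, and the alternating cycle decomposition~\cite{CCF21,CCFL24}.
These constructions start from a finite Muller or parity condition.
Here, there may be infinitely many transitions, and we do not know in advance that the status of a cycle depends only on the set of its transitions.
What we add is that peeling can be run directly on $W$, and a proof that it stops.

Among other works on the memoryless case, Kopczy\'nski~\cite{Kop08} observed that one-player games suffice in~\cite{CN06}, and Casares and Ohlmann~\cite{CO26} characterized the memoryless-determined conditions without assuming prefix-independence.
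Recent variants for vertex-colored games~\cite{BL26} and lasso games~\cite{Zyn26} adapt the argument of~\cite{CN06}.
Our proof needs neither the repetition lemmas nor the preorder of that argument, so it is also shorter in the setting of~\cite{CN06}.

\paragraph{Structure.}
Section~\ref{sec:prelim} contains the definitions.
Section~\ref{sec:concepts} states the two steps and derives the characterization from them.
They are proved in Sections~\ref{sec:first} and~\ref{sec:second}.
Section~\ref{sec:app} illustrates the construction and is not needed for the proof.

\section{Preliminaries}\label{sec:prelim}

Throughout, $C$ is a non-empty set of \emph{colors}, of any cardinality.

\paragraph{Arenas.}
An \emph{arena} $\A=(S,S_1,S_2,E)$ has a non-empty set of states $S=S_1\uplus S_2$ and a set of edges $E\subseteq S\times C\times S$, with at least one edge leaving each state.
Both sets may be infinite, and so may the branching.
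Player $\Pl{i}$ owns the states in $S_i$.
If $S=S_i$, then $\A$ is a \emph{one-player arena of $\Pl{i}$}.
A \emph{play} is an infinite sequence of consecutive edges, and a \emph{history} is a finite one (there is an empty history at each state).
We write $\col(\cdot)$ for the word of colors along a sequence.

\paragraph{Skeletons.}
A \emph{skeleton} $\M=(M,\minit,\upd)$ consists of a finite set of states $M$, an initial state $\minit$, and an update function $\upd\colon M\times C\to M$.
We write $\M(w)$ for the state reached from $\minit$ by reading $w\in C^*$, and we assume that all states are reachable.
The \emph{product} $\M\otimes\M'$ runs two skeletons in parallel, and is restricted to its reachable states.

A \emph{transition} is a pair $(m,c)\in M\times C$, and it leads from $m$ to $\upd(m,c)$.
A \emph{path} is a finite or infinite sequence of consecutive transitions.
A \emph{cycle on $m$} is a non-empty finite path from $m$ to $m$; it may repeat states and transitions.
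The \emph{run} of $x\in C^\omega$ is the path from $\minit$ whose word of colors is $x$.

\paragraph{Strategies.}
A \emph{strategy} of $\Pl{i}$ maps each history ending in a state $s\in S_i$ to an edge leaving~$s$.
It is \emph{based on $\M$} if there is a function $\nxt\colon S_i\times M\to E$ such that every history $h$ ending in $s\in S_i$ is mapped to $\nxt(s,\M(\col(h)))$.
It is \emph{memoryless} if it depends only on $s$.

\paragraph{Optimality and determinacy.}
A \emph{winning condition} is a set $W\subseteq C^\omega$, and $\overline W$ is its complement.
A strategy of $\Pl1$ (resp.\ $\Pl2$) \emph{wins from $s$} if all the plays from $s$ that follow it have their word of colors in $W$ (resp.\ $\overline W$).
A strategy is \emph{optimal} if it wins from every state from which its owner has some winning strategy.

Condition $W$ is \emph{$\M$-determined} if, in every arena, each state is won by one of the players and both players have an optimal strategy based on $\M$.
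It is \emph{one-player $\M$-determined} if each player has an optimal strategy based on $\M$ in each of their one-player arenas.
It is \emph{(one-player) chromatic-finite-memory determined} if it is (one-player) $\M$-determined for some $\M$.

\paragraph{$\omega$-regular languages.}
A \emph{parity automaton on top of $\M$} is a pair $(\M,p)$ with $p\colon M\times C\to\{0,\dots,n\}$ for some $n\in\mathbb N$.
It accepts the words whose run $t_1t_2\ldots$ is such that $\limsup_j p(t_j)$ is even.
A language is \emph{$\omega$-regular} if some parity automaton recognizes it.
The following is the only result that we use without proof.

\begin{theorem}[\cite{EJ91,Mos91,Zie98}]\label{thm:parity}
Consider a directed graph of any cardinality in which each vertex has a successor, an owner, and a priority in $\{0,\dots,n\}$.
Let $\Pl1$ win the plays whose greatest priority seen infinitely often is even, and $\Pl2$ the others.
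The vertices can be partitioned into $U_1$ and $U_2$ so that each $\Pl{i}$ has a single memoryless strategy winning from all of $U_i$.
\end{theorem}

\paragraph{Right congruence.}
The \emph{residual} of $w\in C^*$ is $w^{-1}W=\{x\in C^\omega\mid wx\in W\}$.
We write $w\sim w'$ if $w^{-1}W=w'^{-1}W$.
Since $w\sim w'$ implies $wc\sim w'c$, when $\sim$ has finite index its classes are the states of a skeleton $\M_\sim$ with $\M_\sim(w)=[w]_\sim$.

\section{Concepts and characterization}\label{sec:concepts}

We recall the two concepts of~\cite{BRV23}, phrased here in terms of words.

\begin{definition}[Prefix-independence]
Condition $W$ is \emph{$\M$-prefix-independent} if $\M(w)=\M(w')$ implies $w\sim w'$.
\end{definition}

\begin{definition}[Cycle-consistency]
Condition $W$ is \emph{$\M$-cycle-consistent} if the following holds for both $L=W$ and $L=\overline W$.
For all $w\in C^*$ and all non-empty finite words $u_1,u_2,\ldots$,
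\[
\bigl(\,\M(wu_j)=\M(w)\ \text{ and }\ wu_j^\omega\in L\ \text{ for all $j$}\,\bigr)
\quad\Longrightarrow\quad wu_1u_2\ldots\in L.
\]
\end{definition}

Each property passes from a skeleton to its product with any other skeleton, because words that reach the same state of a product reach the same state of each factor.

\paragraph{Main results.}
The two steps of the proof are the two items below.

\begin{theorem}\label{thm:main}
Let $W\subseteq C^\omega$ and let $\M$ be a skeleton.
\begin{enumerate}
\item If $W$ is one-player $\M$-determined, then $\sim$ has finite index and $W$ is $\M$-cycle-consistent.
\item If $W$ is $\M$-prefix-independent and $\M$-cycle-consistent, then a parity automaton on top of $\M$ recognizes $W$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Characterization and one-to-two-player lift]\label{thm:char}
For $W\subseteq C^\omega$, the following are equivalent:
\begin{enumerate}
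\item[(a)] $W$ is $\omega$-regular;
\item[(b)] $W$ is chromatic-finite-memory determined;
\item[(c)] $W$ is one-player chromatic-finite-memory determined.
\end{enumerate}
More precisely, if $W$ is one-player $\M$-determined, then it is recognized by a parity automaton on top of $\M_\sim\otimes\M$, and it is $(\M_\sim\otimes\M)$-determined.
\end{theorem}

\begin{proof}
Clearly (b) implies (c).
Suppose that $W$ is one-player $\M$-determined.
By the first item of Theorem~\ref{thm:main}, $\M_\sim$ exists and $W$ is $\M$-cycle-consistent.
By definition, $W$ is $\M_\sim$-prefix-independent.
Both properties hold for $\M_\sim\otimes\M$, and the second item gives a parity automaton on top of this product.
Thus (c) implies (a).

It remains to check that if $(\M,p)$ recognizes $W$, then $W$ is $\M$-determined.
This is the usual product construction.
Given an arena $\A$, form a parity game on $(S\times M)\uplus(E\times M)$.
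A vertex $(s,m)$ belongs to the owner of $s$, has priority $0$, and leads to $(e,m)$ for each edge $e$ leaving $s$.
For $e=(s,c,s')$, the vertex $(e,m)$ belongs to $\Pl1$, has priority $p(m,c)$, and leads only to $(s',\upd(m,c))$.
Plays of $\A$ from $s$ correspond bijectively to plays from $(s,\minit)$, with the same winner, and a memoryless strategy in the parity game is a function $\nxt$.
By Theorem~\ref{thm:parity}, each $\Pl{i}$ has a strategy based on $\M$ that wins from all $s$ with $(s,\minit)\in U_i$.
These two sets of states partition $S$, so both strategies are optimal.
\end{proof}

\section{Two consequences of one-player determinacy}\label{sec:first}

In this section, $W$ is one-player $\M$-determined.
We use the two arenas of Figure~\ref{fig:arenas}.
In both, the chains and loops are disjoint except at the state $s$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={font=\small}]
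\node[draw,circle,minimum size=8mm,inner sep=0] (a) at (0,.7) {$s_w$};
\node[draw,circle,minimum size=8mm,inner sep=0] (b) at (0,-.7) {$s_{w'}$};
\node[draw,circle,minimum size=8mm,inner sep=0] (s) at (2.2,0) {$s$};
\node (x) at (4.4,.7) {$\cdots$};
\node (y) at (4.4,-.7) {$\cdots$};
\draw[word] (a) -- node[above=2pt] {$w$} (s);
\draw[word] (b) -- node[below=2pt] {$w'$} (s);
\draw[word] (s) -- node[above=2pt] {$x_w$} (x);
\draw[word] (s) -- node[below=2pt] {$x_{w'}$} (y);
\node[draw,minimum size=7mm] (c) at (7,0) {$s_0$};
\node[draw,minimum size=7mm] (d) at (9.2,0) {$s$};
\draw[word] (c) -- node[above=2pt] {$w$} (d);
\draw[->,thick] (d) to[out=30,in=-30,looseness=8] node[right] {$u_1,u_2,\ldots$} (d);
\end{tikzpicture}
\caption{The arena of $\Pl1$ for Lemma~\ref{lem:extremal} (left) and the arena of $\Pl2$ for Lemma~\ref{lem:cc} (right). Arrows stand for sequences of edges.}
\label{fig:arenas}
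\end{figure}

\paragraph{Finite index of $\sim$.}

\begin{lemma}\label{lem:extremal}
Let $X$ be a non-empty countable set of non-empty words that all reach the same state of $\M$.
Among the residuals of the words of $X$, there is a least one and a greatest one for inclusion.
\end{lemma}

\begin{proof}
Let $K=\bigcap_{w\in X}w^{-1}W$.
If no residual is least, we can choose $x_w\in w^{-1}W\setminus K$ for each $w\in X$.
Build a one-player arena of $\Pl1$ which has, for each $w\in X$, a chain colored $w$ from a new state $s_w$ to $s$, and an infinite chain colored $x_w$ leaving $s$.
Player $\Pl1$ can win from every $s_w$, so one strategy based on $\M$ wins from all of them.
This strategy always arrives at $s$ with the same memory state, so it always continues with the same word $x_{w'}$.
Then $x_{w'}\in K$, a contradiction.
The same argument for $\Pl2$ and $\overline W$ gives a greatest residual.
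\end{proof}

\begin{lemma}\label{lem:index}
The relation $\sim$ has finite index.
\end{lemma}

\begin{proof}
Otherwise, as $M$ is finite, there is a countably infinite set $X$ of pairwise inequivalent non-empty words that reach the same state.
By Lemma~\ref{lem:extremal}, we can pick $w_1$ with the least residual in $X$, then $w_2$ with the least residual in $X\setminus\{w_1\}$, and so on.
These residuals increase strictly, so none of them is greatest.
This contradicts Lemma~\ref{lem:extremal} for $\{w_1,w_2,\ldots\}$.
\end{proof}

\paragraph{Cycle-consistency of $W$.}

\begin{lemma}\label{lem:cc}
Condition $W$ is $\M$-cycle-consistent.
\end{lemma}

\begin{proof}
Let $u_1,u_2,\ldots$ be non-empty words with $\M(wu_j)=\M(w)$ and $wu_j^\omega\in W$ for all $j$.
Build a one-player arena of $\Pl2$ with a chain colored $w$ from $s_0$ to $s$ (where $s_0=s$ if $w$ is empty) and a loop on $s$ colored $u_j$ for each $j$.
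From $s_0$, a strategy based on $\M$ has memory state $\M(w)$ at every visit to $s$.
It therefore produces some $wu_j^\omega$, and loses.
Since one of these strategies is optimal, $\Pl2$ has no winning strategy from $s_0$ at all.
In particular, $wu_1u_2\ldots\in W$.
The case of $\overline W$ is symmetric.
\end{proof}

Lemmas~\ref{lem:index} and~\ref{lem:cc} prove the first item of Theorem~\ref{thm:main}.
As in~\cite{BRV23}, only countable one-player arenas were needed.

\section{From the two properties to a parity automaton}\label{sec:second}

In this section, $W$ is $\M$-prefix-independent and $\M$-cycle-consistent.
All paths and cycles are those of $\M$, and $\equiv$ denotes equality modulo $2$.

\paragraph{Values.}
Let $\rho$ be an infinite path from a state $m$, and let $w$ be a word with $\M(w)=m$.
The \emph{value} $\val(\rho)$ is $0$ if $w\,\col(\rho)\in W$, and $1$ otherwise.
By $\M$-prefix-independence, the choice of $w$ does not matter.
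For a cycle $\gamma$, we set $\val(\gamma)=\val(\gamma^\omega)$, and we call $\gamma$ \emph{winning} if its value is $0$ and \emph{losing} otherwise.
Our two hypotheses give the following rules.
\begin{enumerate}
\item[(V1)] Removing a finite prefix from an infinite path does not change its value.
\item[(V2)] If $\gamma_1,\gamma_2,\ldots$ are cycles of value $v$ on the same state, then $\val(\gamma_1\gamma_2\ldots)=v$.
\end{enumerate}
Applying them to $(\pi\pi')^\omega=\pi(\pi'\pi)^\omega$ and to $(\gamma\gamma')^\omega$, respectively, we get two more.
\begin{enumerate}
\item[(V3)] A cycle $\pi\pi'$ has the same value as its shift $\pi'\pi$.
\item[(V4)] If $\gamma$ and $\gamma'$ are cycles of value $v$ on the same state, then $\val(\gamma\gamma')=v$.
\end{enumerate}

\paragraph{Levels.}
A path is \emph{in} a set $T$ of transitions if all its transitions belong to $T$.
We define the \emph{levels} $T_0\supseteq T_1\supseteq T_2\supseteq\cdots$ by $T_0=M\times C$ and
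\[
T_{i+1}=\{t\mid t\text{ lies on some cycle $\gamma$ in $T_i$ with }\val(\gamma)\equiv i+1\}.
\]
Every cycle in $T_i$ of value $\equiv i+1$ is thus in $T_{i+1}$.
This has two immediate consequences.
\begin{enumerate}
\item[(L1)] A cycle that is in $T_i$ but not in $T_{i+1}$ has value $\equiv i$.
\item[(L2)] For $i\ge1$, every transition of $T_i$ lies on a cycle in $T_i$ of value $\equiv i$.
\end{enumerate}

\paragraph{Termination.}
We show that some level is empty.
The first lemma describes a forbidden pattern, and the second one extends (L2) from transitions to cycles.

\begin{lemma}[No alternation]\label{lem:alt}
There is no sequence $\gamma_1,\gamma_2,\ldots$ of cycles on the same state such that $\val(\gamma_k\gamma_{k+1})\equiv k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
By (V1) and (V2), the path
$(\gamma_1\gamma_2)(\gamma_3\gamma_4)\ldots=\gamma_1(\gamma_2\gamma_3)(\gamma_4\gamma_5)\ldots$
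would have both value $1$ and value $0$.
\end{proof}

\begin{lemma}[Completion]\label{lem:completion}
Let $i\ge1$ and let $\gamma$ be a cycle on $m$ in $T_i$.
There is a cycle $\gamma'$ on $m$ in $T_i$ such that $\val(\gamma\gamma')\equiv i$.
\end{lemma}

\begin{proof}
Write $\gamma=t_1\ldots t_k$.
By (L2) and (V3), each $t_j$ starts a cycle $t_j\pi_j$ in $T_i$ of value $\equiv i$.
Going around this cycle twice if necessary, we may take $\pi_j$ non-empty.
Let $\gamma'=\pi_k\ldots\pi_1$, which is a cycle on $m$ in $T_i$.

We show by downward induction on $j$ that the cycle $\delta_j=t_j\ldots t_k\,\pi_k\ldots\pi_j$ has value $\equiv i$.
This is true of $\delta_k=t_k\pi_k$.
For $j<k$, the cycles $\delta_{j+1}$ and $\pi_jt_j$ are on the same state, and both have value $\equiv i$, by induction and by (V3).
By (V4), so does $\delta_{j+1}\pi_jt_j$, and by (V3), so does its shift $t_j\delta_{j+1}\pi_j=\delta_j$.
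We conclude with $\delta_1=\gamma\gamma'$.
\end{proof}

\begin{lemma}[Termination]\label{lem:termination}
Some level $T_n$ is empty.
\end{lemma}

\begin{proof}
Fix a state $m$, and let $\Gamma_i$ be the set of cycles on $m$ in $T_i$, so that $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$.
Suppose that no $\Gamma_i$ is empty.
We build a sequence that contradicts Lemma~\ref{lem:alt}.
\begin{itemize}
\item Suppose that $\Gamma_i=\Gamma_{i+1}$ for some $i\ge1$.
By Lemma~\ref{lem:completion} for $i$ and for $i+1$, every $\gamma\in\Gamma_i$ can be followed by some $\gamma'\in\Gamma_i$ so that $\gamma\gamma'$ has whichever value we want.
Start from any $\gamma_1\in\Gamma_i$, and successively choose $\gamma_{k+1}\in\Gamma_i$ with $\val(\gamma_k\gamma_{k+1})\equiv k$.
\item Otherwise, choose $\gamma_k\in\Gamma_k\setminus\Gamma_{k+1}$ for each $k\ge1$.
The cycle $\gamma_k\gamma_{k+1}$ is in $T_k$ but not in $T_{k+1}$, so its value is $\equiv k$ by (L1).
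\end{itemize}
Hence, for each state $m$, the levels eventually contain no cycle on $m$.
As $M$ is finite, some level contains no cycle at all, and the next level is empty.
\end{proof}

\paragraph{Parity automaton on top of $\M$.}
Fix an even $n$ with $T_n=\emptyset$.
The \emph{rank} of a transition $t$ is $\rk(t)=\max\{i\mid t\in T_i\}$, which is less than $n$.

\begin{proposition}\label{prop:rank}
Every infinite path $\rho=t_1t_2\ldots$ satisfies $\val(\rho)\equiv\liminf_j\rk(t_j)$.
\end{proposition}

\begin{proof}
Let $i=\liminf_j\rk(t_j)$.
Some suffix of $\rho$ is in $T_i$ and has infinitely many occurrences of transitions outside $T_{i+1}$.
Moreover, $\rho$ visits some state $m$ infinitely often.
We can therefore write $\rho=\pi\gamma_1\gamma_2\ldots$, where each $\gamma_k$ is a cycle on $m$ that is in $T_i$ but not in $T_{i+1}$.
These cycles have value $\equiv i$ by (L1), so $\val(\rho)\equiv i$ by (V2) and (V1).
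\end{proof}

\begin{corollary}[Second item of Theorem~\ref{thm:main}]
With $p=n-\rk$, the parity automaton $(\M,p)$ recognizes $W$.
\end{corollary}

\begin{proof}
A word is in $W$ exactly when its run $t_1t_2\ldots$ has value $0$.
By Proposition~\ref{prop:rank}, this means that $\limsup_j p(t_j)=n-\liminf_j\rk(t_j)$ is even.
\end{proof}

\section{Applications}\label{sec:app}

\paragraph{Computing levels.}
The levels are defined for every $\M$-prefix-independent condition.
Without cycle-consistency they may never become empty, and both cases of Lemma~\ref{lem:termination} do occur.

\begin{example}
Let $C=\{a,b\}$ and let $W$ contain the words with infinitely many $a$'s and infinitely many $b$'s.
On the one-state skeleton, each color lies on a losing cycle and on a winning cycle, so all the levels are equal.
This is the first case, and $a,a,b,b,a,a,\ldots$ is an alternating sequence.
Now take the two-state skeleton that remembers the last color.
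Its losing cycles are the powers of its two self-loops, so $T_1$ consists of these loops and $T_2=\emptyset$.
The transitions of rank $0$ are the changes of color, and a word is in $W$ exactly when it has infinitely many of them.
\end{example}

\begin{example}
Let $C=\mathbb N$ and let $W$ be the parity condition with infinitely many priorities of Gr\"adel and Walukiewicz~\cite{GW06}: the least color seen infinitely often is even, or there is no such color.
On the one-state skeleton, $T_i=\{i,i+1,\ldots\}$.
This is the second case, and $1,2,3,\ldots$ is an alternating sequence.
\end{example}

\paragraph{Least priorities.}
Under the hypotheses of Section~\ref{sec:second}, the ranks are as small as they can be.
This is the minimality property that underlies the known normal forms of parity automata~\cite{CM99,CCFL24}.

\begin{proposition}
Let $q\colon M\times C\to\mathbb N$ be bounded, and suppose that a word is in $W$ exactly when the least value of $q$ seen infinitely often on its run is even.
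Then $\rk\le q$.
\end{proposition}

\begin{proof}
All states are reachable, so the value of a cycle is the parity of the minimum of $q$ on it.
We show by induction that $q\ge i$ on $T_i$; this is clear for $i=0$.
On a cycle in $T_i$ of value $\equiv i+1$, the minimum of $q$ is at least $i$ and has the parity of $i+1$, so it is at least $i+1$.
These cycles cover $T_{i+1}$.
\end{proof}

\section{Conclusion}

We gave a short proof of the characterization of $\omega$-regular languages by chromatic-finite-memory determinacy, and of the one-to-two-player lift that comes with it.
The priorities are read off a single decreasing chain of sets of transitions.
This chain reaches the empty set for one reason: if it stalled or descended forever at some state, we could build an infinite word that is both winning and losing.
The cardinality of the set of colors plays no role in the argument.

\end{document}
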